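\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\A}{\mathcal A}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the upper tail bounds for\\ KPZ growth from a Brownian profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the right tail of the limiting height distribution of KPZ models whose initial profile scales to a Brownian motion. Ferrari and Vet\H o determined this tail up to a polynomial factor in~\cite{FV21}. We give a short elementary proof of their theorem, which uses only the stationarity and continuity of the Airy$_2$ process and the known tail in the flat case. The proof also removes the factor $s^{3/4}\ln(s)$ from their upper bound.
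\end{abstract}

\sloppy

\section{Introduction}
At large times, the height fluctuations of a one-dimensional growth model in the Kardar--Parisi--Zhang (KPZ) class still depend on the initial profile. Their limit law is that of a supremum, in which the rescaled profile is added to the Airy$_2$ process $\A_2$ and a parabola is subtracted~\cite{CLW16}. The process $\A_2$, introduced by Pr\"ahofer and Spohn~\cite{PS02}, is stationary and has continuous paths~\cite{PS02,Jo03}. For the flat profile, Johansson identified the law of the supremum (Corollary~1.3 of~\cite{Jo03}, see~\cite{CQR13} for the scaling constant):
\begin{equation}\label{defG}
G(y):=\P\Big(\sup_{t\in\R}\{\A_2(t)-t^2\}>y\Big)=1-F_{\rm GOE}(2^{2/3}y).
\end{equation}
Here $F_{\rm GOE}$ is the GOE Tracy--Widom distribution function~\cite{TW96}. Its classical right tail asymptotic\footnote{One has $F_{\rm GOE}(x)=\exp\big(-\frac12\int_x^\infty\d u\,(q(u)+(u-x)q(u)^2)\big)$ with $q(u)\sim\Ai(u)$ as $u\to\infty$, see the introduction of~\cite{BBD08}. Hence $1-F_{\rm GOE}(x)\sim\frac12\int_x^\infty\d u\,\Ai(u)\sim\frac1{4\sqrt\pi}x^{-3/4}e^{-\frac23x^{3/2}}$. As pointed out in~\cite{FV21}, the power of $x$ is misprinted in (26) of~\cite{BBD08}.} gives
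\begin{equation}\label{Gtail}
G(y)\sim\frac1{4\sqrt{2\pi}}\,y^{-3/4}e^{-\frac43y^{3/2}}\qquad\text{as }y\to\infty.
\end{equation}

Initial profiles with a Brownian scaling limit were treated by Chhita, Ferrari and Spohn~\cite{CFS18}. They obtained the distribution functions
\begin{equation}\label{defF}
F^{(\sigma)}(s)=\P(X\le s),\qquad X=\sup_{t\in\R}\big\{\sqrt2\sigma B(t)+\A_2(t)-t^2\big\},
\end{equation}
in which the standard two-sided Brownian motion $B$ and the process $\A_2$ are independent. Meerson and Schmidt~\cite{MS17} predicted that $-\ln(1-F^{(\sigma)}(s))$ grows like $\frac43(1+3\sigma^4)^{-1/2}s^{3/2}$. Ferrari and Vet\H o proved this in Theorem~1.1 of~\cite{FV21}, and they showed that the order of the prefactor lies between $s^{-3/4}$ and $s^{3/4}\ln(s)$. For the KPZ equation, the corresponding large deviation rate was derived from exponential moments by Ghosal and Lin~\cite{GL23}.

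The proof in~\cite{FV21} divides the parabola between the two processes as $ct^2+(1-c)t^2$. This creates two auxiliary problems. One is the tail of $\sup_t\{\A_2(t)-(1-c)t^2\}$, which has to be controlled as $c\to1$. The other is the asymptotic density of the maximum of Brownian motion minus a parabola. It enters both bounds, and it is found by steepest descent from a contour integral of Airy-type functions~\cite{JLML10}, see also Groeneboom and Temme~\cite{GT11}. The two answers are then combined by Laplace's method and optimized over $c$.

In this note we show that both auxiliary problems can be avoided. For the upper bound, we give the Brownian motion a \emph{tangent line} of the parabola. What remains for $\A_2$ is a translate of the full parabola, so \eqref{defG} applies as it stands. For the lower bound, we evaluate the Brownian motion at the point where $\A_2$ is maximal in a short interval. The Brownian motion then enters through a single Gaussian variable, and the prefactor $s^{-3/4}$ is the one in \eqref{Gtail}.

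Several ideas have precedents. Replacing a curved boundary by its tangent is classical in first passage problems~\cite{Ler86}, and tangents to the parabola are central to the work of Ganguly and Hegde~\cite{GH22} on upper tails of line ensembles. Evaluating one process at a maximizer determined by the other is the idea of the lower bound in~\cite{FV21}; here the two processes exchange roles. Finally, we localize a maximizer by shifting the parabola, in the spirit of the exit point estimates of~\cite{CG06,BCS06}.

The statements are collected below. Section~\ref{s:airy} draws two simple consequences from \eqref{defG} and \eqref{Gtail}, and Section~\ref{s:brownian} uses them to prove Theorem~\ref{thm:main}. Section~\ref{s:det} concerns deterministic profiles and is not needed for that proof.

\paragraph{Main results}

\begin{theorem}\label{thm:main}
For every $\sigma>0$ there are constants $C_1,C_2>0$ such that, for all sufficiently large $s$,
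\begin{equation}\label{main}
C_1\,s^{-3/4}e^{-\frac43\frac1{\sqrt{1+3\sigma^4}}s^{3/2}}\le1-F^{(\sigma)}(s)\le C_2\,e^{-\frac43\frac1{\sqrt{1+3\sigma^4}}s^{3/2}}.
\end{equation}
Moreover, the upper bound holds for all $s>0$ with a constant $C_2$ that does not depend on $\sigma$.
\end{theorem}

This contains Theorem~1.1 of~\cite{FV21}: the lower bound is the same, and the upper bound is smaller by the factor $s^{3/4}\ln(s)$. The true order of the prefactor is expected in~\cite{FV21} to be $s^{-3/4}$, which we do not prove.

The other two theorems of~\cite{FV21} play no role in our argument. For completeness we recover them from a single estimate, in which $F_{\rm GUE}$ denotes the distribution function of $\A_2(0)$.

\begin{proposition}\label{prop:det}
Let $\varepsilon>0$ and $M\ge0$. Suppose that $g:\R\to\R$ satisfies $\sup_tg(t)=0$, and that $g(t)\le-\varepsilon t^2$ whenever $|t|\ge M$. Then for all $y\ge2$,
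\begin{equation}\label{det}
1-F_{\rm GUE}(y)\le\P\Big(\sup_{t\in\R}\{g(t)+\A_2(t)\}>y\Big)\le C\big(1+\varepsilon^{-1/2}+My^{1/4}\big)\frac{e^{-\frac43y^{3/2}}}{y^{3/4}}
\end{equation}
with an absolute constant $C$.
\end{proposition}

The choice $g(t)=-(1-c)t^2$, $M=0$ gives Theorem~1.2 of~\cite{FV21} without the logarithm. For a profile $h_0$ with $\kappa=\sup_t\{h_0(t)-t^2\}$, the choice $g(t)=h_0(t)-t^2-\kappa$, $y=s-\kappa$ gives their Theorem~1.3.

\section{The Airy$_2$ process and shifted parabolas}\label{s:airy}

For $b\in\R$ let
\begin{equation}
Y_b=\sup_{t\in\R}\{\A_2(t)-(t-b)^2\}.
\end{equation}
By stationarity, $\P(Y_b>y)=G(y)$ for every $b$. We first compare these variables with the maximum of $\A_2$ over an interval. The second inequality below is the observation behind Lemma~2.1 of~\cite{FV21}, and we use it only in Section~\ref{s:det}.

\begin{lemma}\label{lem:window}
For every closed interval $I$ of length $2\delta>0$ and every $y\in\R$,
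\begin{equation}\label{window}
G(y)-2G(y+\delta^2)\le\P\Big(\max_{t\in I}\A_2(t)>y\Big)\le G(y-\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
By stationarity we may take $I=[-\delta,\delta]$. Outside $I$ we have $t^2\ge\delta^2+(|t|-\delta)^2$, and therefore
\begin{equation}
Y_0\le\max\Big\{\max_{t\in I}\A_2(t),\ Y_\delta-\delta^2,\ Y_{-\delta}-\delta^2\Big\}.
\end{equation}
A union bound gives the first inequality. The second follows from $\max_{t\in I}\A_2(t)\le Y_0+\delta^2$.
\end{proof}

Next we bound the exponential moments of $Y_0$. Since $G\le1$, \eqref{Gtail} provides a constant $K$ such that
\begin{equation}\label{Gupper}
G(y)\le Ky^{-3/4}e^{-\frac43y^{3/2}}\qquad\text{for all }y>0.
\end{equation}

\begin{lemma}\label{lem:moment}
For all $r>0$ we have $\E\big(e^{2rY_0}\big)\le(1+18K)\,e^{\frac23r^3}$.
\end{lemma}

\begin{proof}
We use $G\le1$ for $y\le0$. For $y>0$ we use \eqref{Gupper} and substitute $y=v^4$. This gives
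\begin{equation}\label{moment}
\E\big(e^{2rY_0}\big)=2r\int_\R\d y\,e^{2ry}G(y)\le1+8Kr\int_0^\infty\d v\,e^{2rv^4-\frac43v^6}.
\end{equation}
For $v\ge0$ the exponent satisfies
\begin{equation}
2rv^4-\tfrac43v^6=\tfrac23r^3-\tfrac23(2v^2+r)(v+\sqrt r)^2(v-\sqrt r)^2\le\tfrac23r^3-\tfrac23r^2(v-\sqrt r)^2.
\end{equation}
Hence the last integral in \eqref{moment} is at most $\sqrt{3\pi/2}\,r^{-1}e^{\frac23r^3}$, and $8\sqrt{3\pi/2}<18$.
\end{proof}

\section{Tail bounds for Brownian profiles}\label{s:brownian}

The two halves of Theorem~\ref{thm:main} are Propositions~\ref{prop:lower} and~\ref{prop:upper} below. Write $W(t)=\sqrt2\sigma B(t)$, and for $s>0$ set
\begin{equation}
r=\sqrt{\frac s{1+3\sigma^4}},\qquad a=\sigma^2r.
\end{equation}
In these variables
\begin{equation}\label{param}
s=r^2+3a^2,\qquad\frac43\frac{s^{3/2}}{\sqrt{1+3\sigma^4}}=\frac43rs=\frac43r^3+4a^2r.
\end{equation}
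The picture behind this choice is that the level $s$ is reached near $t=\pm a$, with $\A_2(t)\approx r^2$ and $W(t)\approx4a^2$.

\paragraph{Lower bound.} We let $\A_2$ select a time close to $a$. If $W$ falls short of $4a^2$ by $h$ at that time, then $\A_2$ has to exceed $r^2$ by about $h$. For $h$ up to order $\sqrt r$, the gain and the loss in probability cancel, and we integrate over this range.

\begin{proposition}\label{prop:lower}
For every $\sigma>0$ there is $C_1>0$ such that, for all sufficiently large $s$,
\begin{equation}\label{lower}
\P(X>s)\ge C_1\,s^{-3/4}e^{-\frac43r^3-4a^2r}.
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $r$ is large, the constants $c_1,c_2>0$ depend only on $\sigma$, and all estimates are uniform in $h\in[0,\sqrt r]$.

Let $H$ be the maximum of $\A_2$ on $I=[a-r^{-1/2},a+r^{-1/2}]\subset(0,\infty)$, and let $\tau$ be the leftmost point of $I$ where it is attained. Conditionally on $\A_2$, the time $\tau$ is deterministic, so
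\begin{equation}
\eta=4a^2-\sqrt{a/\tau}\,W(\tau)
\end{equation}
is Gaussian with mean $4a^2$ and variance $2\sigma^2a=2\sigma^4r$. This conditional law does not depend on $\A_2$. Thus $\eta$ is independent of $H$, and its density satisfies
\begin{equation}\label{density}
p(h)=\frac1{\sqrt{4\pi\sigma^4r}}\exp\Big(-4a^2r+2rh-\frac{h^2}{4\sigma^4r}\Big)\ge c_1r^{-1/2}e^{-4a^2r+2rh}.
\end{equation}

Taking $t=\tau$ in \eqref{defF} shows that $X\ge H+f_\eta(\tau)$, where $f_h(t)=(4a^2-h)\sqrt{t/a}-t^2$. We have
\begin{equation}
f_h(a)=3a^2-h,\qquad f_h'(a)=-\frac h{2a},\qquad f_h''(t)\ge-(a/t)^{3/2}-2\ge-4\quad\text{on }I.
\end{equation}
By Taylor's formula, $f_h\ge3a^2-h-L/r$ on $I$ with $L=2+1/(2\sigma^2)$. Since $s=r^2+3a^2$, independence yields
\begin{equation}\label{convolution}
\P(X>s)\ge\int_0^{\sqrt r}\d h\,p(h)\,\P(H>y_h),\qquad y_h=r^2+h+L/r.
\end{equation}

It remains to estimate $\P(H>y_h)$. As $r\to\infty$ we have $\sqrt{y_h}/r\to1$, so \eqref{Gtail} gives $G(y_h+1/r)/G(y_h)\to e^{-2}<\frac14$. Moreover $\frac43y_h^{3/2}=\frac43r^3+2rh+\O(1)$. Lemma~\ref{lem:window} with $\delta^2=1/r$ and \eqref{Gtail} therefore imply
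\begin{equation}\label{Htail}
\P(H>y_h)\ge\tfrac12G(y_h)\ge c_2r^{-3/2}e^{-\frac43r^3-2rh}.
\end{equation}
When \eqref{density} and \eqref{Htail} are inserted into \eqref{convolution}, the factors $e^{\pm2rh}$ cancel and we obtain $\P(X>s)\ge c_1c_2\,r^{-3/2}e^{-\frac43r^3-4a^2r}$. This proves \eqref{lower}, because $r^2\le s$.
\end{proof}

\paragraph{Upper bound.} We separate from the parabola its tangents at $\pm a$. The Brownian motion then faces a straight line, which is handled by the exponential martingale.

\begin{proposition}\label{prop:upper}
For all $\sigma>0$ and $s>0$,
\begin{equation}\label{upper}
\P(X>s)\le2(1+18K)\,e^{-\frac43r^3-4a^2r}.
\end{equation}
\end{proposition}

\begin{proof}
For every $t\in\R$,
\begin{equation}
W(t)+\A_2(t)-t^2=a^2+\big(W(t)-2a|t|\big)+\big(\A_2(t)-(|t|-a)^2\big).
\end{equation}
With $S_\pm=\sup_{t\ge0}\{W(\pm t)-2at\}$, it follows that
\begin{equation}\label{split}
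X\le a^2+\max\{S_++Y_a,\ S_-+Y_{-a}\}.
\end{equation}
Since $a=\sigma^2r$, the processes $e^{2r(W(\pm t)-2at)}$, $t\ge0$, are positive martingales with mean one. Doob's maximal inequality gives $\P(S_\pm>x)\le e^{-2rx}$ for every $x\in\R$. We apply this conditionally on $\A_2$ with $x=s-a^2-Y_{\pm a}$, and get from \eqref{split} and \eqref{param}
\begin{equation}
\P(X>s)\le2e^{-2r(s-a^2)}\,\E\big(e^{2rY_0}\big)=2e^{-2r^3-4a^2r}\,\E\big(e^{2rY_0}\big).
\end{equation}
Now \eqref{upper} follows from Lemma~\ref{lem:moment}.
\end{proof}

By \eqref{param}, the bounds \eqref{lower} and \eqref{upper} are those in \eqref{main}. This completes the proof of Theorem~\ref{thm:main}.

\section{Tail bounds for deterministic profiles}\label{s:det}

Here we follow the covering argument in Section~2 of~\cite{FV21}, but with a single mesh of order $y^{-1/4}$.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
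For each $t$, the probability in \eqref{det} is at least $1-F_{\rm GUE}(y-g(t))$. Letting $g(t)$ tend to $0$ along a sequence gives the lower bound.

For the upper bound, let $\delta=y^{-1/4}$ and cover $\R$ by the intervals $\pm[2k\delta,2(k+1)\delta]$, $k\ge0$. On the two intervals with index $k$ we have $g\le-m_k\delta^2$, where $m_k=4\varepsilon k^2$ if $2k\delta\ge M$ and $m_k=0$ otherwise. By Lemma~\ref{lem:window}, the probability in \eqref{det} is at most
\begin{equation}
2\sum_{k\ge0}G\big(y+(m_k-1)\delta^2\big)\le2e^2K\,(y/2)^{-3/4}e^{-\frac43y^{3/2}}\sum_{k\ge0}e^{-2m_k}.
\end{equation}
In this step we used \eqref{Gupper}, the inequality $y-\delta^2\ge y/2$, and the convexity bound $\frac43(y+x\delta^2)^{3/2}\ge\frac43y^{3/2}+2x$ for $x\ge-1$. Finally,
\begin{equation}
\sum_{k\ge0}e^{-2m_k}\le1+\frac M{2\delta}+\int_0^\infty\d x\,e^{-8\varepsilon x^2}\le1+My^{1/4}+\varepsilon^{-1/2},
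\end{equation}
which gives \eqref{det}.
\end{proof}

\end{document}
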